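\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title{The number of tetrahedra determined by $N$ lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $N$ lines in $\R^3$ determine at most $N^2(\log N)^{O(1)}$ tetrahedra, and we construct $N$ lines that determine $\Omega(N^2\log N)$ tetrahedra. This solves a problem of Balogh, Bradshaw, Garcia and Lidick\'y up to the power of the logarithm.

As a consequence, for every $d\ge 3$, the maximum number of $d$-simplices whose edges lie on $N$ lines in $\R^d$ is $N^{(d+1)/2+o(1)}$. Thus, the Kruskal--Katona exponent for cliques in graphs remains valid for arbitrary sets of real lines.

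The upper bound combines a spectral form of the Guth--Katz theorem with an estimate for triangles in planar point-line configurations.
\end{abstract}

\section{Introduction}

How many copies of a fixed configuration can be assembled from $N$ edges? For cliques, the answer is given by the theorem of Kruskal~\cite{Kruskal} and Katona~\cite{Katona}, which implies that a graph with $N$ edges has $O(N^{k/2})$ copies of $K_k$. In 1981, Alon~\cite{Alon} found the order of magnitude for every fixed graph. More recently, sharp bounds in edge-colored graphs were obtained by Chao and Yu~\cite{CYentropy} for rainbow triangles, and by Balogh, Bradshaw, Garcia and Lidick\'y~\cite{BBGL} for properly $3$-edge-colored $K_4$'s.

These questions have geometric counterparts. Represent the vertices of a graph by planes in general position in $\R^3$, and represent each edge by the line in which the two corresponding planes meet. A triangle then becomes a \emph{joint}, that is, a point on three non-coplanar lines. Chazelle et al.~\cite{Chazelle} asked how many joints an arbitrary set of $N$ lines can have. Guth and Katz~\cite{GKjoints} proved that the answer is $\Theta(N^{3/2})$, as it is for triangles in graphs. Yu and Zhao~\cite{YZ} showed that even the leading constants agree.

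Under the same correspondence, a $K_4$ becomes a tetrahedron. A set $L$ of lines \emph{determines a tetrahedron} on four non-coplanar points if all six lines joining these points belong to $L$. The following problem was posed in~\cite{BBGL}.

\begin{problem}[Balogh, Bradshaw, Garcia and Lidick\'y]\label{prob}
Find the largest number $T(N)$ of tetrahedra determined by a set of $N$ lines in $\R^3$.
\end{problem}

Planes in general position give $(\frac16+o(1))N^2$ tetrahedra. It was observed in~\cite{BBGL} that one obtains $(\frac14+o(1))N^2$ by choosing equally many points on each of two skew lines and drawing all lines between them. No upper bound was given there. An argument that works over every field, as the proof of the joints theorem does, cannot come close to these constructions: the $N=\Theta(q^4)$ lines of $\mathbb F_q^3$ determine $\Theta(N^3)$ tetrahedra.

Problem~\ref{prob} also contains an older planar problem. In 1997, de Caen and Sz\'ekely~\cite{dCS} conjectured that $n$ points and $m$ lines in the real plane form $O(nm)$ triangles, where the vertices must be among the points and the sides must lie on the lines. The conjecture turned out to be false.

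\begin{theorem}[Klav\'ik, Kr\'al' and Mach~\cite{KKM}]\label{thm:KKM}
There are configurations of $n$ points and $n$ lines in $\R^2$ with $\Omega(n^2\log\log n)$ triangles.
\end{theorem}

If we join the points of a planar configuration to one point outside its plane, then every triangle becomes the base of a tetrahedron. Hence, Theorem~\ref{thm:KKM} already shows that $T(N)/N^2$ is unbounded, and any upper bound on $T(N)$ must also bound triangles in the plane.

\section{New Results}

Our main result determines $T(N)$ up to the power of a logarithm. All logarithms are in base $2$.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that for every $N\ge 6$,
\[
cN^2\log N\ \le\ T(N)\ \le\ N^2(\log N)^C .
\]
\end{theorem}

The upper bound makes no assumption on the number of lines in a plane or through a point. The construction for the lower bound is not a cone over a planar configuration: it has at most $\sqrt N$ lines in each plane and through each point. Coloring the lines at random shows that bounds of the same form hold for the properly $3$-colored tetrahedra considered in~\cite{BBGL}.

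Theorem~\ref{thm:main} also gives the exponent for simplices of every higher dimension. Here, a $d$-simplex determined by $L$ is a set of $d+1$ affinely independent points, every two of which are joined by a line of $L$.

\begin{corollary}\label{cor:simplex}
For fixed $d\ge3$, the maximum number of $d$-simplices determined by $N$ lines in $\R^d$ is at least $\Omega_d(N^{(d+1)/2})$ and at most $N^{(d+1)/2}(\log N)^{O_d(1)}$.
\end{corollary}

The proof of the upper bound has two ingredients. We write $X\lesssim Y$ if $X\le C(\log N)^C\,Y$ for an absolute constant $C$, where $N\ge2$. Replacing $N$ by $N^2$ does not change the meaning of this notation.

The first ingredient is planar. A triangle in a point-line configuration is a $6$-cycle in its bipartite incidence graph, and we need to compare the number of $6$-cycles with the number of paths with three edges. We do not know a published reference for this comparison, so we include a proof.

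\begin{theorem}\label{thm:planar}
Let $P$ be a set of at most $N$ points and $L$ a set of at most $N$ lines in the real projective plane. Let $G$ be a subgraph of their incidence graph, with degree function $d$, and let
\[
W(G)=\sum_{p\ell\in E(G)}d(p)\,d(\ell).
\]
\begin{enumerate}
\item[(a)] The number of $6$-cycles in $G$ is $\lesssim W(G)$.
\item[(b)] The edges $p\ell$ with $d(p),d(\ell)\ge2$ contribute $\lesssim |P||L|$ to $W(G)$.
\end{enumerate}
\end{theorem}

The second ingredient concerns lines in space. We work in the real projective space $\PP^3$. This does not change $T(N)$, since a generic plane can be sent to infinity. It allows us to use duality, which exchanges points with planes and maps lines to lines. By the \emph{edges} and \emph{faces} of a tetrahedron we mean the corresponding lines and planes.

Given a set $L$ of $N$ lines, a point $x$ and a plane $\sigma$, let $k(x)$ be the number of lines of $L$ through $x$, let $k(\sigma)$ be the number contained in $\sigma$, and let $k(x,\sigma)$ be the number with both properties. A point or a plane is \emph{heavy} if its value of $k$ exceeds $2\sqrt N$, and \emph{light} otherwise. For distinct $\ell,\ell'\in L$, write $\ell\sim\ell'$ if they meet in a light joint of $L$ and span a light plane.

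\begin{theorem}\label{thm:space}
Let $L$ be a set of $N$ lines in $\PP^3$.
\begin{enumerate}
\item[(a)] The adjacency matrix $A$ of the graph $(L,\sim)$ has operator norm $\|A\|\lesssim\sqrt N$.
\item[(b)] Let $\mathcal F$ be the set of pairs $(x,\sigma)$ of a light point and a light plane with $k(x),k(\sigma)\ge3$ and $k(x,\sigma)\ge2$. Then,
\[
\sum_{(x,\sigma)\in\mathcal F}k(x)\,k(x,\sigma)\,k(\sigma)\lesssim N^2 .
\]
\end{enumerate}
\end{theorem}

Part (a) is a spectral form of the Guth--Katz bound~\cite{GK} on intersecting pairs of lines. It implies that the graph $(L,\sim)$ has $\lesssim N^2$ walks of length two. Roughly speaking, our plan is to use Theorem~\ref{thm:planar} to open the base triangle of each tetrahedron into a path, and then to count the resulting configurations with Theorem~\ref{thm:space}.

In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:simplex} from the two ingredients. Theorems~\ref{thm:planar} and~\ref{thm:space} are proved in Sections~\ref{sec:planar} and~\ref{sec:space}. Section~\ref{sec:remarks} contains two open questions, and the Appendix states the known incidence theorems that we use.

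\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The lower bound}

We identify the lines of $\PP^3$ with the two-dimensional subspaces of $\R^2\oplus\R^2$. For a $2\times2$ matrix $Z$, let $\Gamma_Z=\{(u,Zu):u\in\R^2\}$, and let $|Z|$ be the largest absolute value of an entry of $Z$. For a large power of two $H$, let
\[
L_H=\{\Gamma_Z: Z\text{ is an integer matrix and }|Z|\le 9H\},\qquad\text{so that}\qquad |L_H|=(18H+1)^4 .
\]

\begin{claim}\label{claim:lower}
The set $L_H$ determines $\Omega(H^8\log H)$ tetrahedra.
\end{claim}

\begin{proof}
Let $\tau$ be the tetrahedron whose vertices are spanned by $(1,0,0,0)$, $(0,1,0,0)$, $(1,1,2,0)$ and $(1,-1,0,2)$. Writing $E_{ij}$ for the matrix units, its edges are the lines $\Gamma_Z$ with
\[
Z\in\{0,\ \ 2E_{11},\ \ 2E_{12},\ \ 2E_{21},\ \ -2E_{22},\ \ E_{11}+E_{12}+E_{21}-E_{22}\}.
\]
Let $X,U,V$ be integer $2\times2$ matrices such that $U$ and $V$ are nonsingular, the entries of $U$ have greatest common divisor $1$, $|X|\le H$, and $|U||V|\le H$. The invertible linear map
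\[
(u,w)\mapsto(V^{-1}u,\ XV^{-1}u+Uw)
\]
sends $\Gamma_Z$ to $\Gamma_{X+UZV}$. If $|Z|\le2$, then $|X+UZV|\le9H$. Therefore, the image of $\tau$ is a tetrahedron determined by $L_H$.

The image, together with the order of its vertices, determines $X$ and the four matrices $UE_{ij}V$. Hence, it determines all products of an entry of $U$ with an entry of $V$. By the condition on the greatest common divisor, it determines $(U,V)$ up to sign. Thus, each tetrahedron arises from at most $48$ triples $(X,U,V)$.

Let $s\le H$ be a power of two. There are $15s^4+O(s^3)$ integer matrices $U$ with $s/2<|U|\le s$. Of these, $O(s^3)$ are singular, and at most $\sum_{j=2}^s(2s/j+1)^4\le 2s^4+O(s^3)$ have entries with a common divisor greater than $1$. So, once $s$ exceeds an absolute constant, there are at least $s^4$ choices for $U$. There are also at least $(H/s)^4$ nonsingular $V$ with $|V|\le H/s$, and at least $H^4$ choices for $X$. Each of the $\log H-O(1)$ values of $s$ therefore gives at least $H^8$ triples.
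\end{proof}

Since $T$ is nondecreasing and $T(6)\ge1$, the lower bound in Theorem~\ref{thm:main} follows.

\subsection{Two lemmas}

For the rest of this section, fix a set $L$ of $N$ lines in $\PP^3$. All tetrahedra are understood to be determined by $L$. Note that every vertex of a tetrahedron is a joint.

\begin{lemma}\label{lem:heavy}
There are at most $\sqrt N$ heavy points, and the sum of $k(x)$ over them is at most $2N$. The same holds for heavy planes.
\end{lemma}

\begin{proof}
Two points lie on only one common line, so any $s$ distinct points satisfy $\sum_{i=1}^s k(x_i)\le N+\binom s2$. This fails for $s=\lfloor\sqrt N\rfloor+1$ heavy points, which proves the first assertion. The same inequality then gives the second. The statement for planes is dual.
\end{proof}

Let $\cT$ be a family of tetrahedra, each with a distinguished vertex called its \emph{apex}. For a point $p$ and a plane $\pi$, consider the members of $\cT$ with apex $p$ and opposite face $\pi$. The base triangle of each is a $6$-cycle in the point-line incidence graph of $\pi$. Let $G_{p,\pi}$ be the union of these $6$-cycles.

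A \emph{paw} of $\cT$ is a tuple $(p,q,\ell,q',\ell')$ such that $q,\ell,q',\ell'$ is a path in some $G_{p,\pi}$, where $q,q'$ are points and $\ell,\ell'$ are lines. Geometrically, it is a triangle $pqq'$ with all three sides in $L$, together with a line $\ell'\in L$ through $q'$ that leaves the plane of the triangle.

\begin{lemma}\label{lem:paws}
We have $|\cT|\lesssim\#\{\text{paws of }\cT\}$.
\end{lemma}

\begin{proof}
Every degree in $G_{p,\pi}$ is at least $2$, so
\[
W(G_{p,\pi})\le4\sum_{q'\ell\in E(G_{p,\pi})}(d(q')-1)(d(\ell)-1).
\]
The last sum is the number of paths with three edges in $G_{p,\pi}$. Apply Theorem~\ref{thm:planar}(a) and sum over $(p,\pi)$. No paw is counted twice, because $\ell$ and $\ell'$ span $\pi$.
\end{proof}

\subsection{Tetrahedra with light vertices and faces}

\begin{claim}\label{claim:light}
There are $\lesssim N^2$ tetrahedra whose vertices and faces are all light.
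\end{claim}

\begin{proof}
In each such tetrahedron, choose as the apex a vertex $p$ with the largest $k(p)$. By Lemma~\ref{lem:paws}, it suffices to count paws $(p,q,\ell,q',\ell')$. Let $\sigma$ be the plane $pqq'$. The edge $q'\ell$ of $G_{p,\pi}$ comes from a tetrahedron with apex $p$ that has $q'$ as a vertex and $\sigma$ as a face. Therefore, $k(q')\le k(p)$, and both $(p,\sigma)$ and $(q',\sigma)$ belong to the set $\mathcal F$ of Theorem~\ref{thm:space}(b).

At the cost of a factor $O(\log^2N)$, we fix powers of two $t,u\ge2$ and count only the paws with
\[
t\le k(q')<2t\qquad\text{and}\qquad u\le\min\{k(p,\sigma),k(q',\sigma)\}<2u .
\]
For a fixed $\sigma$, both $p$ and $q'$ belong to
\[
Q=\{x:\ (x,\sigma)\in\mathcal F,\ k(x)\ge t,\ k(x,\sigma)\ge u\}.
\]
Given $\sigma$, $p$ and $q'$, the paw is determined by the lines $pq$, $\ell$ and $\ell'$. The number of choices for these lines is at most
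\[
k(p,\sigma)\,k(q',\sigma)\cdot 2t\le 4tu\,\big(k(p,\sigma)+k(q',\sigma)\big).
\]
Let $d$ be the degree function of the incidence graph of $Q$ and the $k(\sigma)$ lines of $L$ in $\sigma$. Thus, $d(x)=k(x,\sigma)\ge2$ for $x\in Q$. Since $p$ and $q'$ are distinct points on one of these lines, the number of paws with the given $\sigma$ is at most
\[
8tu\sum_{x\in Q}\ \sum_{\substack{\lambda\in L\\ x\in\lambda\subset\sigma}}d(x)\,(d(\lambda)-1)\ \lesssim\ tu\,|Q|\,k(\sigma)\ \le\ \sum_{x\in Q}k(x)\,k(x,\sigma)\,k(\sigma),
\]
where we used Theorem~\ref{thm:planar}(b). Summing over $\sigma$ and applying Theorem~\ref{thm:space}(b) completes the proof.
\end{proof}

\subsection{Tetrahedra with a heavy vertex}

Call a tetrahedron \emph{conical} if some heavy vertex is opposite to a heavy face.

\begin{claim}\label{claim:cone}
There are $\lesssim N^2$ conical tetrahedra.
\end{claim}

\begin{proof}
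Choose as the apex a heavy vertex $p$ whose opposite face $\pi$ is heavy. The graph $G_{p,\pi}$ has at most $k(p)$ points, at most $k(\pi)$ lines, and no degree less than $2$. By Theorem~\ref{thm:planar}, it has $\lesssim k(p)k(\pi)$ cycles of length $6$. By Lemma~\ref{lem:heavy}, the sum of $k(p)k(\pi)$ over all heavy $p$ and $\pi$ is at most $4N^2$.
\end{proof}

For $\ell\in L$, let $r(\ell)$ be the number of heavy points on $\ell$. We view $r$ as a vector in $\R^L$, and we write $\one$ for the all-ones vector. Lemma~\ref{lem:heavy} gives $\sum_\ell r(\ell)\le2N$ and $\sum_\ell r(\ell)(r(\ell)-1)\le N$. Together with Theorem~\ref{thm:space}(a), we have
\begin{equation}\label{eq:norms}
\|r\|\le\sqrt{3N},\qquad\|\one\|=\sqrt N,\qquad\|A\|\lesssim\sqrt N .
\end{equation}

\begin{claim}\label{claim:two}
There are $\lesssim N^2$ non-conical tetrahedra with at least two heavy vertices.
\end{claim}

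\begin{proof}
Let the vertices be $p_1,p_2,p_3,p_4$, with the heavy ones listed first. The face opposite to each heavy vertex is light.

If exactly two vertices are heavy, then $p_1p_3\sim p_3p_4\sim p_4p_2$. The tetrahedron is determined by these three lines and the heavy points $p_1,p_2$. So, the number of such tetrahedra is at most $\langle r,A^2r\rangle$.

If exactly three vertices are heavy, then $p_1p_4\sim p_4p_2$. The tetrahedron is determined by these two lines and the heavy points $p_1,p_2,p_3$. So, their number is at most $\sqrt N\,\langle r,Ar\rangle$.

Both bounds are $\lesssim N^2$ by~\eqref{eq:norms}. Finally, at most $(\sqrt N)^4$ tetrahedra have four heavy vertices.
\end{proof}

\begin{claim}\label{claim:one}
There are $\lesssim N^2$ non-conical tetrahedra with exactly one heavy vertex and at most one heavy face.
\end{claim}

\begin{proof}
Choose the heavy vertex $p$ as the apex. First, consider the tetrahedra with no heavy face. Each paw $(p,q,\ell,q',\ell')$ of this family satisfies $pq\sim\ell\sim\ell'$, and it is determined by these three lines and $p$. Hence, there are at most $\langle r,A^2\one\rangle\lesssim N^2$ paws, and Lemma~\ref{lem:paws} applies.

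The remaining tetrahedra have the form $pq_1q_2q_3$, where $pq_1q_2$ is the only heavy face. Fix $K=2^i\sqrt N$ with $i\ge1$, and let $\cR$ be the set of planes $\sigma$ with $K<k(\sigma)\le2K$. There are $O(\log N)$ relevant values of $K$, so it suffices to count the tetrahedra whose heavy face is in $\cR$. By Lemma~\ref{lem:heavy}, $|\cR|\le2N/K\le K$. Call a line \emph{shared} if it lies in at least two planes of $\cR$.

\medskip
{\bf Case (i):} One of $pq_1$ and $pq_2$, say $pq_1$, is not shared.

We have $pq_1\sim q_1q_3\sim q_3q_2$. These three lines determine $q_1$ and $q_3$. The heavy face is the unique plane of $\cR$ containing the first line, and $q_2$ is the point in which the third line meets this plane. Thus, there are at most $\langle r,A^2\one\rangle\lesssim N^2$ such tetrahedra.

\medskip
{\bf Case (ii):} Both $pq_1$ and $pq_2$ are shared.

Let $B$ be the $\cR\times L$ containment matrix, and let $B_0$ be obtained from $B$ by replacing the columns of the lines that are not shared with zeros. Two planes have only one line in common. Therefore, the off-diagonal entries of $BB^T$ and $B_0B_0^T$ are at most $1$, and their diagonal entries are at most $2K$ and $|\cR|$, respectively. Hence,
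\[
\|B_0^TB\|^2\le2|\cR|\,(2K+|\cR|)\le12N .
\]
Consider a paw $(p,q,\ell,q',\ell')$ of the family in this case. We have $\ell\sim\ell'$. The edge $q\ell$ of $G_{p,\pi}$ comes from a tetrahedron of the family in which $pq$ and $\ell$ span a face. If this face is light, then $pq\sim\ell$. Otherwise, the face is in $\cR$ and $pq$ is shared, so the entry of $B_0^TB$ indexed by $(pq,\ell)$ equals $1$. The number of paws is therefore at most
\[
\langle r,(A+B_0^TB)A\one\rangle\lesssim N^2,
\]
and Lemma~\ref{lem:paws} completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Claims~\ref{claim:light}--\ref{claim:one} cover every tetrahedron with at least as many heavy vertices as heavy faces. Duality maps the tetrahedra of $L$ bijectively to those of the dual set of lines, and it exchanges heavy vertices with heavy faces. Applying the same claims to the dual set covers all other tetrahedra.
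\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simplex}]
For the lower bound, take all lines joining $\lfloor\sqrt{2N}\rfloor$ points in general position. For the upper bound, let $L$ be a set of $N$ lines in $\R^d$. A generic projection to $\R^3$ keeps the finitely many intersection points distinct and keeps their non-coplanar quadruples non-coplanar. Hence, the tetrahedra of $L$ form a $4$-uniform hypergraph with at most $T(N)$ edges. Each $d$-simplex is a clique on $d+1$ vertices in this hypergraph. By the Kruskal--Katona theorem, there are $O_d(T(N)^{(d+1)/4})$ such cliques.
\end{proof}

\section{Proof of Theorem~\ref{thm:planar}}\label{sec:planar}

We begin with part (b), which is a routine consequence of the Szemer\'edi--Trotter theorem.

\begin{proof}[Proof of Theorem~\ref{thm:planar}(b)]
Let $n=|P|$ and $m=|L|$. For powers of two $u,a\ge2$, let $e$ be the number of edges $p\ell$ with $u\le d(p)<2u$ and $a\le d(\ell)<2a$. It suffices to show that $e=O(nm/(ua))$.

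If $u\le\sqrt m$ and $a\le\sqrt n$, then Theorem~\ref{thm:ST} gives $e=O(m^2/u^2)$ and $e=O(n^2/a^2)$, and we take the geometric mean. If $u>\sqrt m$, then there are $O(m/u)$ points of degree at least $u$, and each lies on at most $n/(a-1)$ lines of degree at least $a$. The case $a>\sqrt n$ is dual.
\end{proof}

\subsection{Eigenvalues of incidence graphs}

For a matrix $Y$, let $\|Y\|_F$ be its Frobenius norm, and let $s_j(Y)$ be its $j$-th largest singular value. We write $\circ$ for the entrywise product. The following bound for triangular truncation is classical; see Kwapie\'n and Pe\l czy\'nski~\cite{KP}.

\begin{lemma}\label{lem:trunc}
Let $t_1,\dots,t_n$ be real numbers, where $n\le2^h$. Let $\chi$ be the $0/1$ matrix with $\chi_{ij}=1$ if and only if $t_i<t_j$. Then, $\|\chi\circ Y\|\le h\|Y\|$ for every $n\times n$ matrix $Y$.
\end{lemma}

\begin{proof}
We may assume that each $t_i$ is an integer with $h$ binary digits. Split $\chi$ into $h$ matrices according to the first digit in which $t_i$ and $t_j$ differ. Each of these matrices consists of all-ones blocks with pairwise disjoint sets of rows and pairwise disjoint sets of columns. Entrywise multiplication by such a matrix does not increase the operator norm.
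\end{proof}

The next lemma is the only place in the proof of part (a) that uses the order of the real numbers. We cut the plane into slabs. Two lines cross in at most one slab, and whether they cross in a given slab is decided by two comparisons.

\begin{lemma}\label{lem:slabs}
Let $G$ be as in Theorem~\ref{thm:planar}, with $e\ge1$ edges, and let $B$ be its $P\times L$ biadjacency matrix. Suppose that every point has degree at most $u$ and every line has degree at most $a$. Then, for every $j$,
\[
s_j(B)^2\lesssim a+u+(eau/j)^{1/3}.
\]
\end{lemma}

\begin{proof}
After a projective transformation, the points lie in $\R^2$ and have distinct first coordinates, and each line $\ell$ is the graph of an affine function $\ell(\cdot)$. Let $h=\lceil\log N\rceil$. Choose $\xi_0<\xi_1<\dots<\xi_{2^h}$ so that the strips $(\xi_{b-1},\xi_b)\times\R$ cover $P$ and each contains at most one point of $P$. For $0\le i\le h$, the \emph{slabs of level $i$} are the sets $(\xi_{(b-1)2^i},\xi_{b2^i})\times\R$ with $1\le b\le2^{h-i}$.

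Fix a real number $r$ with $1\le r\le a$. A \emph{piece} of a line $\ell$ is an inclusion-maximal slab containing at most $a/r$ neighbors of $\ell$. Each point lies in exactly one piece of $\ell$. At each level, fewer than $r$ slabs contain more than $a/r$ neighbors of $\ell$. Hence, $\ell$ has at most $2r$ pieces of each level.

For a slab $S$, let $L_S$ be the set of lines that have $S$ as a piece. Let $B_S$ be the submatrix of $B$ with rows $P\cap S$ and columns $L_S$, and let $e_S$ be its number of ones. When adding submatrices, we extend them by zeros. Let $B_i$ be the sum of $B_S$ over the slabs of level $i$. Then, $B=\sum_{i=0}^hB_i$. Since the slabs of one level are disjoint,
\[
B_i^TB_i=\sum_{S\text{ of level }i}B_S^TB_S .
\]

The diagonal entries of $B_SB_S^T$ are at most $u$. Its off-diagonal part is a $0/1$ matrix with at most $e_Sa/r$ ones. By the singular value decomposition, $B_S^TB_S=U^T(B_SB_S^T)U$ for some matrix $U$ with $\|U\|\le1$. Therefore, there are symmetric $L_S\times L_S$ matrices $Y_S$ and $Z_S$ with
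\[
B_S^TB_S=Y_S+Z_S,\qquad\|Y_S\|\le u,\qquad\|Z_S\|_F^2\le e_Sa/r .
\]

Let $\chi_S$ be the $0/1$ matrix that records which pairs of distinct lines of $L_S$ cross inside $S$. An off-diagonal entry of $B_S^TB_S$ can be nonzero only for such a pair. Thus,
\begin{equation}\label{eq:split}
B_i^TB_i=D_i+\sum_{S\text{ of level }i}\chi_S\circ Y_S+\sum_{S\text{ of level }i}\chi_S\circ Z_S,
\end{equation}
where $D_i$ is diagonal with entries between $0$ and $a$.

Two lines $\ell,\ell'$ cross inside $S=(\alpha,\beta)\times\R$ if and only if $\ell(\alpha)<\ell'(\alpha)$ and $\ell(\beta)>\ell'(\beta)$, or both inequalities are reversed. Applying Lemma~\ref{lem:trunc} twice for each of these two possibilities gives $\|\chi_S\circ Y_S\|\le2h^2u$. So, for every $f\in\R^L$,
\[
\sum_{S\text{ of level }i}\langle f,(\chi_S\circ Y_S)f\rangle\ \le\ 2h^2u\sum_{S\text{ of level }i}\ \sum_{\ell\in L_S}f(\ell)^2\ \le\ 4h^2ur\|f\|^2 .
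\]
The matrices in the last sum of~\eqref{eq:split} have disjoint supports, because two lines cross only once. That sum therefore has Frobenius norm at most $\sqrt{ea/r}$.

By the Cauchy--Schwarz inequality, $\|Bf\|^2\le(h+1)\sum_i\|B_if\|^2$. Hence, there is a symmetric matrix $Z$ with $\|Z\|_F\le(h+1)^2\sqrt{ea/r}$ such that
\[
\|Bf\|^2\le(h+1)^2(a+4h^2ur)\|f\|^2+\langle f,Zf\rangle\qquad\text{for all }f\in\R^L .
\]
The $j$-th largest eigenvalue of $Z$ is at most $\|Z\|_F/\sqrt j$. By the min-max principle,
\[
s_j(B)^2\lesssim a+ur+\sqrt{ea/(rj)} .
\]
Let $\theta=(eau/j)^{1/3}$. If $\theta\le ua$, take $r=\max\{1,\theta/u\}$. Then, $ur\le u+\theta$ and $ea/(rj)\le\theta^2$, as required. If $\theta>ua$, use the trivial bound $\|B\|^2\le ua$.
\end{proof}

\begin{lemma}\label{lem:eigen}
Let $G$ be as in Theorem~\ref{thm:planar}, with maximum degree at most $D$. Order the eigenvalues of its adjacency matrix so that $|\lambda_1|\ge|\lambda_2|\ge\cdots$. Then, $\lambda_j^2\lesssim D+(W(G)/j)^{1/3}$ for every $j$.
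\end{lemma}

\begin{proof}
Split the edges $p\ell$ into $J=O(\log^2N)$ classes according to $\lfloor\log d(p)\rfloor$ and $\lfloor\log d(\ell)\rfloor$. For a class with $e$ edges, let $u$ and $a$ be the largest degrees in $G$ of a point and of a line that occur in it. Then, $u,a\le D$ and $eau\le4W(G)$. By Weyl's inequality, the $j$-th singular value of a sum of $J$ matrices is at most the sum of their $\lceil j/J\rceil$-th singular values. So, Lemma~\ref{lem:slabs} gives $s_j(B)^2\lesssim D+(W(G)/j)^{1/3}$ for the biadjacency matrix $B$ of $G$. The nonzero eigenvalues of $G$ are the nonzero singular values of $B$ and their negatives.
\end{proof}

\subsection{Counting $6$-cycles}

\begin{proof}[Proof of Theorem~\ref{thm:planar}(a)]
Write $W=W(G)$, and fix a power of two $D$. Let $G_D$ be the subgraph induced by the vertices $v$ with $d(v)\le D$, and let $X$ be the set of vertices with $D/2<d(v)\le D$. Here, $d$ always denotes the degree in $G$. By considering the largest degree on a cycle, it suffices to show that $\lesssim W$ of the $6$-cycles of $G_D$ meet $X$.

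Let $M$ be the adjacency matrix of $G_D$, and let $\Delta$ be the diagonal part of $M^2$, so that $\|\Delta\|\le D$. Since $G$ has no $4$-cycle, $M^2-\Delta$ is a $0/1$ matrix. Denote its columns by $b_v$. A $6$-cycle through $v$ is determined by the vertex opposite to $v$ and the two neighbors of that vertex on the cycle, which lie in the support of $b_v$. Hence, at most $\|Mb_v\|^2$ of the $6$-cycles of $G_D$ pass through $v$. Also,
\begin{equation}\label{eq:cherries}
\sum_{v\in X}\|b_v\|^2\ \le\ \sum_{v\in X}\ \sum_{x:\,vx\in E(G)}d(x)\ \le\ \frac{4W}{D}.
\end{equation}

By Lemma~\ref{lem:eigen}, the eigenvalues of $M$ satisfy $\lambda_j^2\le K(D+(W/j)^{1/3})$ for some $K$ with $1\le K\lesssim1$. Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors with $\lambda_j^2>2KD$. Each of these eigenvalues satisfies $\lambda_j^6\le8K^3W/j$. Therefore, $\|\Pi M^3\|_F^2\lesssim W$, and
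\[
\|\Pi M(M^2-\Delta)\|_F\ \le\ \|\Pi M^3\|_F+D\|\Pi M\|_F\ \le\ 2\|\Pi M^3\|_F .
\]
On the other hand, $\|(I-\Pi)M\|^2\le2KD$. Using~\eqref{eq:cherries}, we conclude that
\[
\sum_{v\in X}\|Mb_v\|^2\ \le\ 2KD\sum_{v\in X}\|b_v\|^2+\|\Pi M(M^2-\Delta)\|_F^2\ \lesssim\ W. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:space}}\label{sec:space}

The Guth--Katz theorem bounds the total number of intersections in a set of lines with no crowded plane. We need a bound for every subset of $L$, and it has to remain valid when heavy planes are present.

\subsection{A bound for subsets of lines}

A \emph{flag} is a pair $(x,\ell)$ with $x\in\ell\in L$. Its \emph{weight} $w(x,\ell)$ is the minimum of $k(x)$ and of the numbers
\[
3\big(k(x)-k(x,\rho)\big),\qquad\text{where $\rho$ is a heavy plane containing $\ell$.}
\]
Thus, $w(x,\ell)\ge t$ means that at least $t$ lines pass through $x$, and that every heavy plane containing $\ell$ misses at least $t/3$ of them.

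\begin{lemma}\label{lem:flags}
Let $M\subseteq L$ have $m\ge1$ lines, and let $t$ be an integer with $3\le t\le2\sqrt N$. The number of flags $(x,\ell)$ with $\ell\in M$ and $w(x,\ell)\ge t$ is $\lesssim N\sqrt m/t$.
\end{lemma}

\begin{proof}
Let $\cR$ be the set of planes containing more than $t\sqrt N$ lines of $L$. They are heavy, so $|\cR|\le2\sqrt N/t$ by Lemma~\ref{lem:heavy}. Discard each flag $(x,\ell)$ for which some plane of $\cR$ contains $x$ but not $\ell$. At most $m|\cR|\le2N\sqrt m/t$ of the flags in question are discarded. Let $F$ be the set of the remaining ones. For $M'\subseteq M$, let $P(M')$ be the set of points $x$ such that $(x,\ell)\in F$ for some $\ell\in M'$.

\medskip
{\bf Step 1:} If the lines of $M'$ lie in a plane or a regulus $S$, then $|P(M')|=O(N/t)$.

A line not contained in $S$ meets $S$ in at most two points. So, at most $6N/t$ points of $S$ lie on at least $t/3$ lines of $L$ that are not contained in $S$. If $S$ is a heavy plane, then every point of $P(M')$ is of this kind, by the definition of the weight. The same is true if $S$ is a regulus, since a regulus contains only two lines through each of its points and $t-2\ge t/3$. If $S$ is a light plane, then every other point of $P(M')$ lies on more than $2t/3\ge2$ of the at most $2\sqrt N$ lines in $S$. Counting pairs of lines shows that there are $O(N/t^2)$ such points.

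\medskip
{\bf Step 2:} $|P(M)|=O(N^{3/2}/t^2)$.

If $(x,\ell)\in F$ and $x$ lies in a plane of $\cR$, then so does $\ell$. By Step 1, the planes of $\cR$ contain $O(N^{3/2}/t^2)$ points of $P(M)$. Now, consider the lines of $L$ that are contained in no plane of $\cR$. At most $t\sqrt N$ of them are coplanar, and every other point of $P(M)$ lies on at least $t$ of them. By Theorem~\ref{thm:GK}(b), there are $O(N^{3/2}/t^2+N/t)=O(N^{3/2}/t^2)$ such points.

\medskip
{\bf Step 3:} $|P(M)|=O(N\sqrt m/t)$.

For $m\ge N/t$, this follows from Step 2, so assume that $m<N/t$. As long as possible, remove from $M$ a group of more than $\sqrt m$ lines in a common plane or regulus. At most $\sqrt m$ groups are removed, and by Step 1 they account for $O(N\sqrt m/t)$ points. Let $M_0$ be the set of remaining lines.

We claim that for every set $L'$ of at most $m$ lines, there are $O(m^{3/2})$ points in which a line of $M_0$ meets a different line of $L'$. (A similar bipartite estimate appears in~\cite{deZeeuw}.) To see this, remove at most $\sqrt m$ groups from $L'$ in the same way. Consider a group lying in a plane or regulus $S$. The lines of $M_0$ not contained in $S$ meet $S$ in at most $2m$ points, and each line of the group meets at most $\sqrt m$ lines of $M_0$ contained in $S$. Hence, all groups together account for at most $3m^{3/2}$ points. The rest of $L'$, together with $M_0$, consists of at most $2m$ lines, with at most $2\sqrt m$ in any plane or regulus. Theorem~\ref{thm:GK}(a) now proves the claim.

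Select each line of $L$ independently with probability $1/t$. A point of $P(M_0)$ lies on a line of $M_0$, and with probability at least $1-(1-1/t)^{t-1}\ge1/2$ it also lies on a different, selected line. Split the selected lines into as few sets of size at most $m$ as possible, and apply the claim to each set. Taking expectations gives
\[
|P(M_0)|=O\left(\Big(\frac{N}{tm}+1\Big)m^{3/2}\right)=O(N\sqrt m/t).
\]

\medskip
{\bf Step 4:} $|F|\lesssim N\sqrt m/t$.

Starting again from $M$, remove groups $M_1,\dots,M_s$ of more than $t\sqrt m$ coplanar lines as long as possible. Then, $s\le\sqrt m/t$. By Step 1, Theorem~\ref{thm:ST} and H\"older's inequality, the number of flags of $F$ on the removed lines is
\[
O\left(\sum_{i=1}^s\Big((N/t)^{2/3}|M_i|^{2/3}+N/t+|M_i|\Big)\right)=O\left(\frac{N^{2/3}m^{5/6}}{t}+\frac{N\sqrt m}{t^2}+m\right).
\]
At most $t\sqrt m$ of the remaining lines are coplanar. By~\eqref{eq:GKinc} and Steps 2 and 3, the number of flags of $F$ on these lines is
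\begin{align*}
&\lesssim|P(M)|^{1/2}m^{3/4}+|P(M)|^{2/3}m^{1/2}t^{1/3}+|P(M)|+m\\
&=O\left(\frac{N^{3/4}m^{3/4}}{t}+\frac{N\sqrt m}{t}+m\right).
\end{align*}
Since $m\le N$ and $t\le2\sqrt N$, all terms in both bounds are $O(N\sqrt m/t)$.
\end{proof}

For $\ell\in L$, let $g(\ell)$ be the sum of $w(x,\ell)$ over the points $x\in\ell$ with $3\le w(x,\ell)\le2\sqrt N$. Applying Lemma~\ref{lem:flags} with $t=3,6,12,\dots$, we obtain
\begin{equation}\label{eq:g1}
\sum_{\ell\in M}g(\ell)\lesssim N\sqrt{|M|}\qquad\text{for every }M\subseteq L .
\end{equation}
In particular, the $j$-th largest value of $g$ is $\lesssim N/\sqrt j$, and so
\begin{equation}\label{eq:g2}
\sum_{\ell\in L}g(\ell)^2\lesssim N^2 .
\end{equation}

\subsection{Proof of part (a)}

\begin{claim}\label{claim:pairs}
For all $M_1,M_2\subseteq L$, there are $\lesssim\sqrt{N|M_1||M_2|}$ pairs $(\ell_1,\ell_2)\in M_1\times M_2$ with $\ell_1\sim\ell_2$.
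\end{claim}

\begin{proof}
Let $m_i=|M_i|$, and assume that $1\le m_1\le m_2$. Note that both $m_2\sqrt{m_1}$ and $m_1\sqrt N$ are at most $\sqrt{Nm_1m_2}$. Let $L'=M_1\cup M_2$, so that $|L'|\le2m_2$. Call a point or a plane \emph{$L'$-heavy} if it is incident to more than $2\sqrt{|L'|}$ lines of $L'$. For a pair $\ell_1\sim\ell_2$, let $x$ be the common point of the two lines, and let $\sigma$ be their common plane.

\medskip
{\bf Case (i):} Exactly two lines of $L'$ pass through $x$.

Since $x$ is a joint of $L$, some line of $L$ through $x$ is not contained in $\sigma$. By Theorem~\ref{thm:multi}, applied to $M_1$, $M_2$ and $L$, there are $O(\sqrt{Nm_1m_2})$ such points $x$. Each accounts for at most two pairs.

\medskip
{\bf Case (ii):} The point $x$ or the plane $\sigma$ is $L'$-heavy.

Suppose that $x$ is $L'$-heavy, and let $k_i(x)$ be the number of lines of $M_i$ through $x$. We sum $k_1(x)k_2(x)$ over the possible points $x$. By Lemma~\ref{lem:heavy} for $L'$, the points with $k_1(x)\le2\sqrt{m_1}$ contribute at most $2\sqrt{m_1}\cdot2|L'|\le8m_2\sqrt{m_1}$. By the same lemma for $M_1$, the sum of $k_1(x)$ over the other points is at most $2m_1$. As $x$ is light for $L$, we have $k_2(x)\le2\sqrt N$, so these points contribute at most $4m_1\sqrt N$. The argument for planes is identical.

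\medskip
{\bf Case (iii):} Neither of the previous cases applies.

Define $w'$ and $g'$ in the same way as $w$ and $g$, with $L'$ in place of $L$. Fix the flag $(x,\ell_1)$, and suppose that $b\ge1$ lines $\ell_2$ through $x$ form a pair with $\ell_1$ in this case. None of these $b$ lines lies in an $L'$-heavy plane containing $\ell_1$. Moreover, the number of lines of $L'$ through $x$ is at least $\max\{3,b\}$ and at most $2\sqrt{|L'|}$. Hence, $\max\{3,b\}\le w'(x,\ell_1)\le2\sqrt{|L'|}$. By~\eqref{eq:g1} for $L'$, the number of pairs is at most $\sum_{\ell_1\in M_1}g'(\ell_1)\lesssim m_2\sqrt{m_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}(a)]
As $A$ is symmetric and nonnegative, $\|A\|=\langle f,Af\rangle$ for a nonnegative unit vector $f$. Let $h=\lceil\log N\rceil$. Put $M_i=\{\ell:2^{-i-1}<f(\ell)\le2^{-i}\}$ for $0\le i<h$, and let $M_h$ consist of the other lines. Then, $f\le2^{-i}$ on $M_i$ and $2^{-i}\sqrt{|M_i|}\le2$ for every $i$. By Claim~\ref{claim:pairs},
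\[
\langle f,Af\rangle\lesssim\sum_{i,j=0}^h2^{-i-j}\sqrt{N|M_i||M_j|}\lesssim\sqrt N. \qedhere
\]
\end{proof}

\subsection{Proof of part (b)}

\begin{proof}[Proof of Theorem~\ref{thm:space}(b)]
Let $(x,\sigma)\in\mathcal F$. Say that a heavy plane $\rho$ \emph{dominates} $x$ if $k(x,\rho)>\frac23k(x)$. There is at most one such plane, since two planes have only one line in common and $k(x)\ge3$. Dually, a heavy point $z$ \emph{dominates} $\sigma$ if $k(z,\sigma)>\frac23k(\sigma)$, and there is at most one such point.

Call a line $\ell\in L$ with $x\in\ell\subset\sigma$ \emph{good} for $(x,\sigma)$ if it lies in no plane dominating $x$ and passes through no point dominating $\sigma$. Since $x$ and $\sigma$ are light, we have $\rho\ne\sigma$ and $z\ne x$. So, the only lines that can fail to be good are $\sigma\cap\rho$ and $xz$.

First, consider the pairs $(x,\sigma)$ that have a good line. Each of them has at least $k(x,\sigma)/3$ good lines. If $\ell$ is good, then $w(x,\ell)=k(x)$, so $k(x)$ is the term of $g(\ell)$ corresponding to $x$. Let $g^*$ be the function $g$ of the dual set of lines. Then, $k(\sigma)$ is likewise the term of $g^*(\ell)$ corresponding to $\sigma$. By~\eqref{eq:g2}, its dual, and the Cauchy--Schwarz inequality, these pairs contribute at most
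\[
3\sum_{\ell\in L}g(\ell)g^*(\ell)\lesssim N^2 .
\]

Next, suppose that $(x,\sigma)$ has no good line. Then, both $\rho$ and $z$ exist, $k(x,\sigma)=2$, and $\sigma\cap\rho$ and $xz$ are two distinct lines of $L$ through $x$ in $\sigma$. In particular, $z\notin\rho$. Fix $z$ and $\rho$. In the plane $\rho$, consider the incidence graph of the $k(\rho)$ lines of $L$ and the $k(z)$ points in which the lines of $L$ through $z$ meet $\rho$. The pair $(x,\sigma\cap\rho)$ is an edge of this graph, and it determines $(x,\sigma)$. The degrees of its endpoints are
\[
k(x,\rho)>\tfrac23k(x)\ge2\qquad\text{and}\qquad k(z,\sigma)>\tfrac23k(\sigma)\ge2 .
\]
By Theorem~\ref{thm:planar}(b), the pairs $(x,\sigma)$ with the given $z$ and $\rho$ contribute $\lesssim k(z)k(\rho)$. By Lemma~\ref{lem:heavy}, the sum of $k(z)k(\rho)$ over all heavy $z$ and $\rho$ is at most $4N^2$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

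We have not determined the power of the logarithm in Theorem~\ref{thm:main}. Our upper bound loses logarithmic factors in Lemma~\ref{lem:trunc} and in each dyadic decomposition, and we made no attempt to minimize their number. The lower bound seems more likely to be the truth.

\begin{question}
Is $T(N)=\Theta(N^2\log N)$? For $d\ge4$, can the logarithmic factor in Corollary~\ref{cor:simplex} be removed?
\end{question}

The Kruskal--Katona theorem applies to hypergraphs of every uniformity, which suggests replacing lines by subspaces of higher dimension.

\begin{question}
Let $L$ be a set of $N$ subspaces of dimension $k$ in $\R^{2k}$. Are there at most $N^{2+o(1)}$ bases of $\R^{2k}$, up to rescaling of the vectors, in which every $k$ vectors span a member of $L$?
\end{question}

Vectors in general position show that the exponent $2$ would be best possible. The case $k=1$ is trivial, and the case $k=2$ is Theorem~\ref{thm:main}.

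\appendix

\section{Incidence Theorems}

We collect here the incidence bounds used in the paper. They also hold in real projective space, by sending a generic hyperplane to infinity.

\begin{theorem}[Szemer\'edi and Trotter~\cite{ST}]\label{thm:ST}
There are $O(n^{2/3}m^{2/3}+n+m)$ incidences between $n$ points and $m$ lines in $\R^2$. Consequently, for $t\ge2$, there are $O(m^2/t^3+m/t)$ points on at least $t$ of the lines, and $O(n^2/t^3+n/t)$ lines through at least $t$ of the points.
\end{theorem}

A \emph{regulus} is a smooth doubly ruled quadric surface.

\begin{theorem}[Guth and Katz~{\cite[Theorems 1.2 and 4.5]{GK}}]\label{thm:GK}
Let $M$ be a set of at most $m$ lines in $\R^3$.
\begin{enumerate}
\item[(a)] If every plane and every regulus contains $O(\sqrt m)$ lines of $M$, then $O(m^{3/2})$ points lie on at least two lines of $M$.
\item[(b)] If every plane contains at most $b$ lines of $M$, then for every $t\ge3$, the number of points on at least $t$ lines of $M$ is $O(m^{3/2}/t^2+mb/t^3+m/t)$.
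\end{enumerate}
\end{theorem}

In the setting of part (b), with $m\le N$, the number of incidences between $M$ and any finite set $P$ of points is
\begin{equation}\label{eq:GKinc}
\lesssim|P|^{1/2}m^{3/4}+|P|^{2/3}(mb)^{1/3}+|P|+m .
\end{equation}
Indeed, the points on at most two lines contribute at most $2|P|$. If $y$ points of $P$ lie on at least $t\ge3$ lines, then one of the three terms in part (b) is $\Omega(y)$, so $ty=O(y^{1/2}m^{3/4}+y^{2/3}(mb)^{1/3}+m)$. Summing over $t=3,6,12,\dots$ up to $m$ gives~\eqref{eq:GKinc}.

\begin{theorem}[Multijoints theorem; Zhang~\cite{Zhang}, see also~\cite{YZ}]\label{thm:multi}
Let $L_1,L_2,L_3$ be finite sets of lines in $\R^3$. There are $O(\sqrt{|L_1||L_2||L_3|})$ points that lie on three non-coplanar lines $\ell_1\in L_1$, $\ell_2\in L_2$ and $\ell_3\in L_3$.
\end{theorem}

\end{document}
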